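\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\s}{\mathfrak s}
\newcommand{\Ga}{\widehat\Gamma}
\newcommand{\Lm}{\mathsf L}
\newcommand{\Rm}{\mathsf R}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sort}{Sort}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Explicit Stokes data for split Fano projective bundles\\
at all parameters and phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Fano projective bundle over a Fano manifold $B$, defined by a sum of line bundles whose first Chern classes are proportional to $c_1(B)$. When $B$ is semisimple and satisfies Gamma conjecture II, we express the Stokes and central connection matrices of $X$ through those of $B$, at every semisimple small quantum parameter and every admissible phase. For $\PP^1$-bundles we identify the exceptional objects: along a family of confocal hyperbolas, they are obtained by sorting Orlov's collection with left mutations. In higher rank we give a triangular formula for their classes, starting from structure sheaves of projective subbundles. For $\PP_{Q^n}(\OO\oplus\OO(1))$ at the unit Novikov point this gives a closed answer for all $n\ge3$. The case $n=3$ is a theorem of X.~Li.
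\end{abstract}
\noindent\textbf{Keywords.} Quantum cohomology; Gamma conjecture; Stokes matrix; Exceptional collection; Projective bundle.

\section{Introduction and main results}

This paper computes the Stokes data of the Fano manifolds
\begin{equation}\label{model}
 X=\PP_B(L_1\oplus\dots\oplus L_N),\qquad c_1(L_j)=\alpha_jc_1(B),\qquad
 0=\alpha_1\le\dots\le\alpha_N,\quad \textstyle\sum_j\alpha_j<1.
\end{equation}
Here $B$ is Fano, $N\ge2$, $L_1=\OO_B$, and $\pi:X\to B$ parametrizes rank-one quotients. If $B$ has Picard rank one, every split Fano projective bundle over $B$ has this form.

Gamma conjecture II \cite{GGI} asserts that the canonical asymptotic solutions come from a full exceptional collection. It does not say which one, and the collection changes across walls in the parameter and the phase. Li \cite{Li} determined it for $\PP_{Q^3}(\OO\oplus\OO(1))$ at the unit point and one phase, by locating the walls along a path from small parameters. Over higher odd quadrics he identified two columns. We treat all the manifolds \eqref{model} at all parameters and phases. The formulas involve only the Stokes data of $B$ and the position of the eigenvalues at the given parameter. No path in the parameter space has to be followed.

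\subsection{The main result}

Put $U=\OO_\pi(1)$ and $\xi=c_1(U)$. A small quantum parameter of $X$ is $\pi^*\tau+\xi\log r$ with $\tau\in H^2(B,\C)$. Adding a multiple of $c_1(X)$ only rescales the variable of the differential equation, so we take $r=1$. By the \emph{eigenvalues} of a Fano manifold we mean those of $c_1\star$ at the given parameter.

A full exceptional collection $(F_i)$ is \emph{canonical at phase $\phi$} if its Gamma sections are the canonical columns at that phase, in order of decreasing $\im(e^{-i\phi}u_i)$. The Stokes and central connection matrices are then
\begin{equation}\label{matrices}
 S_{ij}=\chi(F_i,F_j),\qquad
 \mathcal C=(2\pi)^{-\dim X/2}\bigl[\Ga_X\Ch(F_i)\bigr]_i .
\end{equation}
More generally, a path $\gamma$ from an eigenvalue to infinity determines a subspace $A(\gamma)$ of the complexified topological $K$-group (Section~\ref{sec:paths}). For a ray it is spanned by canonical classes. A collection is \emph{attached} to a system of paths if its consecutive blocks give bases of these subspaces.

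We write $\Lm,\Rm$ for left and right mutation. Thus $\Lm_Vy\in y+V$ and $\Rm_Vy\in y+V$ are determined by $\chi(V,\Lm_Vy)=0=\chi(\Rm_Vy,V)$. Given a full exceptional collection $\mathcal F=(F_i)$ and real numbers $\eta_i$, let $\Sort_\eta\mathcal F$ consist of the objects
\begin{equation}\label{sort}
 \Lm_{\langle F_j\,:\,j<i,\ \eta_j<\eta_i\rangle}F_i,
\end{equation}
listed by decreasing $\eta_i$, with ties kept in their old order. This is insertion sort performed by left mutations, so the result is again full and exceptional. If each $F_i$ carries an eigenvalue $u_i$, then $\Sort_\phi$ means sorting by $\im(e^{-i\phi}u_i)$.

Let $N=2$ and $\alpha=\alpha_2>0$. Put
\begin{equation}\label{ub}
 u(w)=2\cosh w-\frac2\alpha\sinh w,\qquad
 b(w)=-\frac2\alpha e^{-\alpha w}\sinh w,\qquad
 u_*=2\sqrt{\alpha^{-2}-1}.
\end{equation}
For $m=0,1$, the function $u$ maps the strip $\Sigma_m=\{|\im w+m\pi|<\pi/2\}$ conformally onto the slit plane $D=\C\setminus\{iy:y\in\R,\ |y|\ge u_*\}$. Set $b_m=b\circ(u|_{\Sigma_m})^{-1}$. The eigenvalues of $X$ in $D$ are the points $\lambda$ such that $b_0(\lambda)$ or $b_1(\lambda)$ is an eigenvalue of $B$. We say that $\lambda$ has \emph{type} $0$ or $1$ accordingly; both may occur.

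A \emph{focal curve} is a smooth graph over the real axis all of whose tangent lines meet the open segment $(-iu_*,iu_*)$. The branches of the hyperbolas with foci $\pm iu_*$, together with the real axis, are focal and foliate $D$. Nonvertical lines meeting the segment are also focal. A \emph{focal system} consists of disjoint focal curves $\mathscr C_1,\dots,\mathscr C_M$, numbered from top to bottom, one through each distinct eigenvalue $u_i$. If all eigenvalues lie in $D$, the hyperbolas give such a system, after a small perturbation when two eigenvalues lie on the same one.

Let $i\eta_i$ be the point where $\mathscr C_i$ meets the imaginary axis. Let $\gamma_i$ be the half of $\mathscr C_i$ to the right of $u_i$, with limiting angle $\phi_i\in(-\pi/2,\pi/2)$. The image paths $b_0\gamma_i$ and $b_1\gamma_i$ are given their limiting angles $(1+\alpha)\phi_i$ and $(1-\alpha)\phi_i+\pi\alpha$.

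\begin{theorem}[Projective line bundles]\label{mainA}
Suppose that all eigenvalues of $X$ lie in $D$, and fix a focal system. Put $V_i^m=U^m\otimes\pi^*A(b_m\gamma_i)$ if $u_i$ has type $m$, and $V_i^m=0$ otherwise.
\begin{enumerate}
\item For every Fano base $B$, semisimple or not,
\[
 A(\gamma_i)=V_i^0\oplus\Lm_{V^0_{i+1}\oplus\dots\oplus V^0_M}V_i^1 .
\]
\item Suppose that $B$ is semisimple at $\tau$ and satisfies Gamma conjecture II. Let $\mathcal E_m$ be a full exceptional collection on $B$ attached to the paths $b_m\gamma_i$ with $u_i$ of type $m$. Then
\[
 \mathcal F=\Sort_\eta\bigl(\pi^*\mathcal E_0,\ U\otimes\pi^*\mathcal E_1\bigr)
\]
is attached to $(\gamma_i)$. If the curves are parallel lines of angle $\phi$, then $\mathcal F$ is canonical at phase $\phi$. In every case, $\Sort_\phi\Sort_{\pi/2}\mathcal F$ is canonical at each admissible $\phi\in[\pi/2,3\pi/2)$.
\end{enumerate}
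\end{theorem}

A further counterclockwise rotation by less than $\pi$ is one more sorting, and lowering $\phi$ by $2\pi$ is tensoring by $\omega_X^{-1}$. So all phases are covered.

\subsection{Bundles of higher rank}

Now let $N$ be arbitrary. Put
\[
 \beta_j=\alpha_j+\frac{1-\sum_l\alpha_l}{N},\qquad
 \ell_j(\zeta)=\frac1N-\beta_j\zeta,\qquad
 \kappa(\zeta)=\zeta\prod_j\ell_j(\zeta)^{-\beta_j},
\]
with principal branches. The $\beta_j$ are positive and sum to one. Write $\beta_{>p}=\sum_{j>p}\beta_j$. For an eigenvalue $b$ of $B$ and $m\in\Z$, define $\zeta$ and $\log u$ by
\begin{equation}\label{spectrum}
 \kappa(\zeta)=be^{2\pi im\beta_1},\qquad
 \log u=-\frac1N\Bigl(2\pi im+\sum_j\log\ell_j(\zeta)\Bigr).
\end{equation}
Call $\tau$ \emph{general} if no nonzero $be^{2\pi im\beta_1}$ has argument $\pm\pi\beta_{>p}$ with $0\le p\le N$, and if different pairs $(b,m)$ with $0\le m<N$ give numbers $u$ with different arguments. For general $\tau$, \eqref{spectrum} lists the logarithms of the eigenvalues of $X$ (Lemma~\ref{lem:spectrum}). The \emph{radial classes} of $\log u$ are the canonical classes for the ray $[1,\infty)u$ with phase $\arg u=\im\log u$.

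To $(b,m)$ we attach two angles $\vartheta,\theta$ and an object $\mathcal T$ on $X$.
\begin{enumerate}
\item[(a)] If $\re\zeta\le0$, put $\vartheta=-\sum_j\beta_j\arg\ell_j(\zeta)$, $\theta=\arg u$ and $\mathcal T=\OO_X$.
\item[(b)] If $\re\zeta>0$, put $\vartheta=\arg\kappa(\zeta)\in(-\pi,\pi)$ and define $p$ by $\pi\beta_{>p}<|\vartheta|<\pi\beta_{>p-1}$. Put
\[
 \theta=\bigl(\pi(N-p)\operatorname{sgn}\vartheta-2\pi m\bigr)/N .
\]
Let $\mathcal T$ be the structure sheaf of $\PP_B(L_1\oplus\dots\oplus L_p)\subset X$ if $\vartheta>0$, and its derived dual if $\vartheta<0$.
\end{enumerate}

\begin{theorem}[All ranks]\label{mainB}
Suppose that $B$ is semisimple at a general $\tau$ and satisfies Gamma conjecture II. Then so does $X$, and its canonical classes are found as follows.
\begin{enumerate}
\item Fix $(b,m)$ and an admissible phase for $B$ sufficiently close to $\vartheta-2\pi m\beta_1$. Let $E$ run through the canonical objects of $B$ at that phase with eigenvalue $b$. The radial classes of $\log u$ are nonzero multiples of
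\begin{equation}\label{recursion}
 \Lm_{R^-}\Rm_{R^+}\bigl[\pi^*E\otimes U^m\otimes\mathcal T\bigr].
\end{equation}
Here $R^+$, respectively $R^-$, is spanned by the radial classes of those $\log u'$ with $|u'|>|u|$ and $|\arg u'-\theta|<\pi$ whose argument is greater, respectively smaller, than $\arg u$.
\item Let $\phi$ be admissible, and choose all arguments in $(\phi-\pi,\phi+\pi)$, moving $\phi$ slightly if necessary. Let $R$ be spanned by the radial classes of the other eigenvalues in the sector $u+\R_{\ge0}u+\R_{\ge0}e^{i\phi}$. A radial class $Y$ of $\log u$ gives the canonical class $\Lm_RY$ at phase $\phi$ if $\arg u<\phi$, and $\Rm_RY$ otherwise.
\end{enumerate}
\end{theorem}

The multiple in \eqref{recursion} is fixed up to sign by $\chi(Y,Y)=1$. The recursion starts at the eigenvalues of largest modulus, where no mutation occurs. General parameters are dense in each line $\tau+\C c_1(B)$, and canonical classes at an admissible phase are locally constant in the parameter. Hence Theorems~\ref{mainA} and \ref{mainB}, applied at an arbitrarily close parameter if necessary, give \eqref{matrices} at every semisimple point over a semisimple $\tau$. They apply, for example, to all split Fano projective bundles over projective spaces, quadrics and Grassmannians \cite{GGI,HK}.

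In rank $N\ge3$ we prove that the resulting classes are those of a full exceptional collection. We do not prove \eqref{recursion} at the level of objects. Nonsplit bundles are not treated.

\subsection{Quadrics at the unit point}

Let $B=Q^n$ with $n\ge3$, let $X=\PP_B(\OO\oplus\OO(1))$, and put $L=\pi^*\OO(1)$. Let $\mathsf S$ be the pullback of the spinor bundle, or of the pair of spinor bundles if $n$ is even, normalized so that $(L^{-1},\mathsf S,\OO)$ is exceptional. With $j_0=-\lfloor n/4\rfloor$ and $j_1=-\lfloor(n+1)/4\rfloor$, put
\[
 \mathcal K=\bigl(L^{j_0},\dots,\OO,\mathsf SL,L,\dots,L^{j_0+n-1};\
 L^{j_1}U,\dots,L^{-1}U,\mathsf SU,U,\dots,L^{j_1+n-1}U\bigr).
\]
Assign the eigenvalue $2$ to $\mathsf SL$ and $-2$ to $\mathsf SU$. To $L^jU^m$ assign $2\cosh w-2n\sinh w$, where $w\in\Sigma_m$ is the unique solution of $-2\sinh w=4^{1/n}e^{(w-2\pi ij)/n}$.

\begin{theorem}[All dimensions]\label{mainC}
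At $\tau=0$, $r=1$ and every sufficiently small phase $\phi<0$, the collection $\Sort_\phi\mathcal K$ is canonical.
\end{theorem}

For $n=3$ this is, up to shifts, the collection of \cite[Theorem 1.1]{Li}.

\subsection{The strategy of proof}

The Gamma sections of $X$ are integral transforms of those of $B$. For $N=2$ we continue the Borel transform of such an integral along a focal curve. The contour then moves by a differential equation of Loewner type, and the focal condition is exactly what keeps it inside $\Sigma_0$. This excludes every singularity but one.

In higher rank we take a Mellin transform. Its growth along the real axis bounds the moduli of the eigenvalues that occur in a given class. Its growth along a vertical line bounds their arguments. The subbundle in case (b) is chosen so that both bounds hold. Semiorthogonality then removes the unwanted terms.

\subsection{Related works}

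The closest work is \cite{Li}. Our transform \eqref{transform} extends the convolution used there for spinor bundles. Integral transforms for solutions on $\PP^1$-bundles were developed by Cotti \cite{CottiCyclic,Cotti}, who also treated Hirzebruch surfaces. Cotti, Dubrovin and Guzzetti \cite{CDG} computed the monodromy data along the whole small quantum locus of projective spaces and Grassmannians. Galkin, Hu, Iritani, Ke, Li and Su \cite{Revisiting} found the principal asymptotic class of $\PP_{\PP^n}(\OO\oplus\OO(n))$ near the two boundaries of its K\"ahler moduli space. Jerby \cite{Jerby} labels the critical points of toric projective bundles by line bundles.

Gamma conjecture II is known for toric Fano manifolds \cite{FZ}, quadrics \cite{HK}, del Pezzo surfaces \cite{dP} and Milnor hypersurfaces \cite{Milnor}. Proposition~\ref{prop:gamma}, which gives the existence of a collection for \eqref{model}, follows the pattern of \cite{HK,Milnor}. Our main concern is to identify the collection away from the boundary.

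The Gromov--Witten input is Brown's theorem \cite{Brown}. See \cite{LLW} for quantum Leray--Hirsch presentations and \cite{IK} for the formal decomposition of projective bundles. Section~\ref{sec:paths} is a version of the classical Laplace duality \cite{BJL,GGI}; for the nonsemisimple setting compare \cite{SS}.

\section{Quantum cohomology and Gamma framing}

\subsection{Conventions and canonical columns}

For a Fano manifold of dimension $d$, put $C=c_1\star_\tau$ on the even cohomology, and let $\mu$ be the grading operator. Flat sections satisfy $z\partial_zy=(C/z-\mu)y$. We identify a $K$-class $F$ with its Gamma section
\[
 \s(F)=(2\pi)^{-d/2}\mathcal L(\tau,z)z^{-\mu}z^{c_1}\Ga\Ch(F),
\]
where $\mathcal L$ is the standard fundamental solution. It satisfies $(\mathcal L(-z)\,\cdot,\mathcal L(z)\,\cdot)=(\cdot,\cdot)$. We use the following identities \cite{Iritani,GGI}:
\begin{gather}
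 \s(F\otimes L)(\tau,z)=\s(F)(\tau-2\pi ic_1(L),z),\qquad
 \s(F)(\tau+\delta c_1,z)=e^{-\delta\mu}\s(F)(\tau,e^{-\delta}z),\label{galois}\\
 \chi(F,F')=\bigl(\s(F)(e^{-\pi i}z),\s(F')(z)\bigr).\notag
\end{gather}

At a semisimple point, let $\psi$ be a normalized idempotent with eigenvalue $u$. Suppose that the ray $u+\R_{>0}e^{i\phi}$ contains no eigenvalue. The \emph{canonical column} is the unique flat section with $e^{u/z}y\to\psi$ on a sector centered at $\phi$ of opening greater than $\pi$. It has the form
\begin{equation}\label{laplace}
 y(z)=\frac1z\int_{u+\R_{\ge0}e^{i\phi}}g(\lambda)e^{-\lambda/z}\,d\lambda,
\end{equation}
where $g$ solves a Fuchsian system, is holomorphic at $u$, and $g(u)=\psi$. A phase is \emph{admissible} if no nonzero difference of eigenvalues is parallel to $e^{i\phi}$. At such a phase the canonical classes are locally constant in $\tau$. These facts are in \cite[Section 2.5]{GGI}, where repeated eigenvalues are allowed. The validity of Gamma conjecture II is independent of the phase and of the point in a connected semisimple family \cite[Remark 4.6.3]{GGI}. The convergence assumed there follows from semisimplicity \cite{CottiConv}.

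We will use the following consequence of the linear independence of the idempotents.
\begin{quote}
$(*)$ Let $(y_j)$ be a basis with $e^{u_j/z}y_j\to\psi_j$ along $\arg z=\theta$. If $e^{u/z}y\to\sum_{u_j=u}a_j\psi_j$ along this ray, then $y-\sum a_jy_j$ is a combination of the $y_j$ with $\re(e^{-i\theta}(u_j-u))>0$.
\end{quote}

\subsection{Vanishing paths and mutations}\label{sec:paths}

A \emph{vanishing path} is an embedded path from an eigenvalue to infinity, avoiding the other eigenvalues, with a limiting direction $e^{i\phi}$. The real number $\phi$, its \emph{phase}, is part of the data. For a flat section $y$ and large real $k$, put
\[
 \hat y_k(\lambda)=\int_0^{\infty e^{-i\phi}}t^k\,y(1/t)\,e^{\lambda t}\,dt,
 \qquad \re(e^{-i\phi}\lambda)\ll0.
\]
Integration by parts gives
\begin{equation}\label{dual}
 (\lambda-C)\hat y_k'=-(\mu+k+1)\hat y_k .
\end{equation}
The map $y\mapsto\hat y_k$ is injective, hence an isomorphism onto the solutions of \eqref{dual}. These solutions are singular only at the eigenvalues, and are $O(|\lambda|^{-k+\mathrm{const}})$ at infinity. Define
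\[
 A(\gamma)=\{y:\hat y_k\text{ extends holomorphically to }\C\setminus\gamma\}.
\]
This space is invariant under isotopy of $\gamma$. The isotopy may rotate the tail, since the ray of integration can be rotated with it.

A \emph{distinguished system} consists of disjoint vanishing paths $\gamma_1,\dots,\gamma_M$, one from each eigenvalue, in clockwise order at infinity, with decreasing or equal phases in an interval of length less than $2\pi$.

\begin{lemma}\label{lem:paths}
If $\gamma,\gamma'$ are disjoint and their phases satisfy $\phi-2\pi<\phi'<\phi$, then $\chi(A(\gamma'),A(\gamma))=0$. For a distinguished system, the spaces $A(\gamma_i)$ form a direct sum decomposition, and
\begin{equation}\label{characterization}
 A(\gamma_i)=\{y:\ \chi(y,A(\gamma_j))=0\ (j<i),\quad \chi(A(\gamma_j),y)=0\ (j>i)\}.
\end{equation}
These spaces are independent of $k$.
\end{lemma}
\begin{proof}
After rotating, assume $\phi=0$ and $\phi'=-\pi$. Take $y\in A(\gamma)$ and $y'\in A(\gamma')$, with transforms $g,g'$ of orders $k,k'$, and put $K=k+k'$. By Laplace inversion, $t^K\chi(y',y)$ is a constant multiple of
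\[
 \iint\bigl(g(\lambda),g'(\lambda')\bigr)e^{-t(\lambda-\lambda')}\,d\lambda\,d\lambda',\qquad t>0,
\]
over disjoint thin infinite loops around $\gamma$ and $\gamma'$. Put $\delta=\lambda-\lambda'$ and $G=(g,g')$. Put $F=((\lambda-C)g,g')$ and $F'=(g,(\lambda'-C)g')$. Since $C$ is symmetric and $\mu$ is skew, \eqref{dual} gives $F-F'=\delta G$ and $\partial_\lambda F+\partial_{\lambda'}F'=-KG$. Hence
\[
 \partial_\lambda(\varphi F)+\partial_{\lambda'}(\varphi F')=e^{-t\delta}G,\qquad
 \varphi(\delta)=-\delta^K\int_\delta^{+\infty}e^{-tv}v^{-K-1}dv .
\]
The product of the loops is homeomorphic to $\R^2$, and $\delta\ne0$ on it. Its single end has $\re\delta\to+\infty$. So $\varphi$ has a single-valued branch that decays exponentially at infinity, and the integral vanishes by Stokes' theorem.

For a distinguished system, make the tails parallel. If $\sum y_i=0$ with $y_i\in A(\gamma_i)$, then each transform extends to an entire function vanishing at infinity. Thus the sum is direct.

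Let $n$ be the rank and $m_j$ the multiplicity of $u_j$. On a small disc about $u_j$, consider the operator in \eqref{dual} from holomorphic vector functions that are $C^1$ up to the boundary to those that are continuous up to the boundary. It is a compact perturbation of $(\lambda-C)\partial_\lambda$, so its index is $n-m_j$. Holomorphy at $u_j$ therefore imposes at most $m_j$ conditions on a solution. This gives $\dim A(\gamma_i)\ge m_i$, so the spaces span.

Formula \eqref{characterization} follows from triangularity and nondegeneracy of $\chi$. Orthogonality was proved for arbitrary $k,k'$, so \eqref{characterization} also gives independence of $k$.
\end{proof}

By \eqref{characterization}, moving a path counterclockwise across the preceding one replaces its space by the left mutation. The opposite move gives the right mutation. Any two distinguished systems are related by such moves and isotopies. When parallel rays turn counterclockwise by less than $\pi$, each pair is exchanged at most once, so the resulting mutation is the sorting \eqref{sort}.

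\begin{lemma}\label{lem:canonical}
Suppose that the quantum product is semisimple.
\begin{enumerate}
\item For a ray $\gamma$, the canonical columns form a basis of $A(\gamma)$.
\item If the canonical columns of one distinguished system of rays come from a full exceptional collection, then Gamma conjecture II holds.
\item If Gamma conjecture II holds, every distinguished system has an attached full exceptional collection. Any such collection for parallel rays is canonical.
\end{enumerate}
\end{lemma}
\begin{proof}
For a canonical column, rotating the ray of integration through $\pm\pi/2$ extends $\hat y_k$ to $\C\setminus\gamma$. Counting dimensions gives (1).

For integral $k$, the leading singularity of $\hat y_k$ at $u$ is $k!\,\psi\,(u-\lambda)^{-k-1}$. A mutation adds sections whose transforms are holomorphic there, so it preserves $\psi$. This proves (2).

Mutating the canonical collection proves the first part of (3). The lattice of algebraic classes in $A(\gamma)$ has an orthonormal basis of canonical classes. The block of any other attached collection is a basis of this lattice with a symmetric unitriangular Gram matrix, so it is also orthonormal. The two bases agree up to order and signs.
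\end{proof}

\subsection{Mirror series and the quantum ring}

Put $D_j=\xi-c_1(L_j)$, so that $c_1(X)=c_1(B)+\sum D_j=N\xi+N\beta_1c_1(B)$. For $\nu\in H^{\rm ev}(B)$, write $\mathcal L_B^{-1}\nu=\sum_dJ_d^\nu$, where $J_d^\nu$ includes the factor $e^{\tau/z+\tau\cdot d}$. Set
\[
 I^\nu=\sum_d\sum_{e\ge0}r^{e+\xi/z}J_d^\nu\prod_jR_{e-L_j\cdot d}(D_j,z),\qquad
 R_n(D,z)=\frac{\prod_{l\le0}(D+lz)}{\prod_{l\le n}(D+lz)} .
\]
Brown's theorem \cite{Brown} says that $zI^1$, after $z\mapsto-z$, lies on the Givental cone of $X$ for all values of the big parameter of $B$.

For $\tau\in H^2(B)$ one has $I^1=r^{\xi/z}e^{\tau/z}(1+O(z^{-2}))$. Indeed, if all $e-L_j\cdot d\ge0$, this follows from the same property of $B$ and from $N\ge2$. Otherwise the term is divisible by some $D_j$, and it follows from homogeneity and the Fano condition. So the mirror map is trivial on the small locus.

The derivatives $I^\nu=z\partial_\nu I^1$ are tangent to the cone. Hence
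\begin{equation}\label{frame}
 (zr\partial_r)^lI^\nu=\mathcal L_X^{-1}\nu_l(z),\qquad \nu_l(z)\in H^{\rm ev}(X)[z].
\end{equation}
By homogeneity, $\nu_l$ equals $\xi^l\pi^*\nu$ plus classes of lower degree, with coefficients polynomial in $z$ and the Novikov variables. As $\nu$ runs through a basis and $0\le l<N$, these form a $\C[z]$-basis.

Write $x^\alpha=\prod_jx_j^{\alpha_j}$, with logarithms understood.

\begin{lemma}\label{lem:ring}
Give $H^{\rm ev}(B)[x_1,\dots,x_N]/(\prod x_j-r)$ the quantum product of $B$ at $\tau+c_1(B)\log x^\alpha$. Its quotient by the relations $x_j=x_1-c_1(L_j)$ is isomorphic to the small quantum ring of $X$, by $x_j\mapsto D_j$ and $\nu x_1^l\mapsto\nu_l(0)$.
\end{lemma}
\begin{proof}
Let $(\nu'\star\nu)_d$ be the degree $d$ part of the product on $B$. The series satisfy
\[
 \prod_jz\partial_{D_j}I^\nu=rI^\nu,\qquad
 z\partial_{\nu'}I^\nu=\sum_d\prod_j\prod_{l=0}^{L_j\cdot d-1}(z\partial_{D_j}-lz)\,I^{(\nu'\star\nu)_d},
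\]
where the superscript is held fixed during differentiation. Both identities follow from $(D+nz)R_n=R_{n-1}$ and $\prod D_j=0$.

Modulo $z$, the operator $z\partial_{\nu'}$ acts by quantum multiplication by the derivative of the mirror map. Taking $\nu=1$ shows that this derivative is $\nu'_0(0)$. So the stated map is a ring homomorphism, and it is surjective by \eqref{frame}. Its source is spanned by the $\nu x_1^l$ with $l<N$, by induction on degree, since the Novikov variables have positive degree. Hence it is bijective.
\end{proof}

\subsection{Spectrum and idempotents}

By Lemma~\ref{lem:ring}, a character of the quantum ring of $X$ consists of a character of the ring of $B$, with eigenvalue $b$, and a point $x$ with
\begin{equation}\label{critical}
 \textstyle\prod_jx_j=1,\qquad x_j=x_1-\alpha_jh,\qquad h=bx^\alpha .
\end{equation}
Its eigenvalue is $u=h+\sum x_j$. Thus $x$ is a critical point of $W_b=bx^\alpha+\sum x_j$, with critical value $u$.

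\begin{lemma}\label{lem:spectrum}
General parameters are dense in each line $\tau+\C c_1(B)$. For general $\tau$, equation \eqref{spectrum} has a unique solution $\zeta\notin\R\setminus\{0\}$, and $\log x_j=\log u+\log\ell_j(\zeta)$ solves \eqref{critical} with $h=u\zeta$. If $B$ is semisimple, the pairs $(b,m)$ with $0\le m<N$ give all characters, and $X$ is semisimple.
\end{lemma}
\begin{proof}
On $\im\zeta>0$ put $\omega=1/\zeta$. Then $-\log\kappa=\sum\beta_j\log(\omega/N-\beta_j)$. Its $\omega$-derivative has positive imaginary part on a convex domain. So $\kappa$ is conformal there, and $0<\arg\kappa<\pi$. Its boundary values lie on the rays of argument $\pi\beta_{>p}$, and $\kappa\sim N\zeta$ at zero. Its image therefore contains all sectors between these rays. The lower half-plane is symmetric.

Substitution verifies \eqref{critical}. Since $x$ and $h$ determine $\zeta$ and $m$ modulo $N$, we obtain $N\dim H^{\rm ev}(B)$ distinct characters when $B$ is semisimple. For small $b$,
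\begin{equation}\label{cluster}
 u=e^{-2\pi im/N}\bigl(N+be^{2\pi im\beta_1}+O(b^2)\bigr).
\end{equation}
So along the line, no ratio of two of these holomorphic functions is a positive constant. This proves density.
\end{proof}

For $N=2$, put $x=(e^{-w},e^w)$. Then \eqref{critical} reads $b=b(w)$, and $u=u(w)$. We have $u(w)=-u_*\sinh(w-\operatorname{artanh}\alpha)$, which gives the statements about $D$ and the hyperbolas.

The function $b$ is monotone on $\R$ and sends the two halves of $\Sigma_0$ into opposite half-planes. On each half, $(\log b)'=\coth w-\alpha$ has imaginary part of constant sign. So $b$ is injective on $\Sigma_0$. It is proper on the closed strip and sends the boundary lines to two radial slits, so its image contains the complement of the slits. Finally,
\begin{equation}\label{b1}
 b_1(\lambda)=e^{-2\pi i\beta_1}b_0(-\lambda).
\end{equation}
If all eigenvalues of $X$ lie in $D$, each eigenvalue of $B$ thus gives one eigenvalue of each type. Counting characters shows that $X$ is semisimple when $B$ is.

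Put $\tau_m=\tau+2\pi im\beta_1c_1(B)$. By \eqref{galois},
\begin{equation}\label{rotation}
 \s(F\otimes U^m)(\tau,z)=e^{2\pi im\mu/N}\s(F)(\tau_m,e^{2\pi im/N}z).
\end{equation}
The eigenvalues and phases of $B$ at $\tau_m$ are those at $\tau$ rotated by $2\pi m\beta_1$. So statements about the index $m$ reduce to $m=0$.

\section{Gamma-normalized asymptotics}

\subsection{The integral transform}

For a flat section $Y$ of $X$, define $f_Y\in H^{\rm ev}(B)$ by $(f_Y,\nu)=(Y,\nu_0(-z))$.

\begin{proposition}\label{prop:transform}
For $r>0$, $|\arg z|<\pi/2$ and $Y=\s(\pi^*E)$,
\begin{equation}\label{transform}
 f_Y=(2\pi z)^{-\frac{N-1}2}\int_{x_j>0,\ \prod x_j=r}
 \s_B(E)\bigl(\tau+c_1(B)\log x^\alpha,z\bigr)\,e^{-\sum x_j/z}\,
 \frac{dx_2}{x_2}\cdots\frac{dx_N}{x_N}.
\end{equation}
The section $Y$ is the same integral with a polynomial matrix $P(z,x_1)$ inserted. This matrix satisfies $(P(0,x_1)v,\nu_l(0))=x_1^l(v,\nu)$ for $l<N$.
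\end{proposition}
\begin{proof}
Take $z>0$. By \eqref{frame},
\[
 (f_Y,\nu)=(2\pi)^{-\dim X/2}\int_XI^\nu(-z)\,z^{-\mu}z^{c_1(X)}\Ga_X\Ch(\pi^*E).
\]
The class $z^{-\mu}z^{c_1(X)}\Ga_X\Ch(\pi^*E)$ is the corresponding class on $B$ times $z^{(N-1)/2}\prod_jz^{D_j/z}\Gamma(1+D_j/z)$. Also
\[
 \Gamma(1+D/z)R_n(D,-z)=z^{-n-1}D\,\Gamma(D/z-n).
\]
Pushforward along $\pi$ is the sum of the residues in $\xi$ after division by $\prod D_j$. Put $s=\xi/z-e$ and $n_j=L_j\cdot d-c_1(L_j)/z$. For fixed $d$, the sum over $e$ becomes $z^{-(N-1)/2}$ times the sum of all residues of
\[
 r^{-s}\prod_jz^{s+n_j}\Gamma(s+n_j).
\]
By Mellin inversion, this sum of residues is the integral of $\prod_jx_j^{n_j}e^{-x_j/z}$ over the cycle in \eqref{transform}. Multiplication of $J_d^\nu(-z)$ by $\prod x_j^{n_j}$ shifts $\tau$ as stated.

Apart from a polynomial in $\log x^\alpha$, the resulting series in $d$ is an entire function of $x^\alpha$. It has exponential type by \eqref{galois} and the differential equation. Cauchy's estimates give a majorant of the same kind. Since $x^\alpha\le(\sum x_j)^{\sum\alpha_j}$ and $\sum\alpha_j<1$, we may integrate term by term. This proves \eqref{transform}.

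Finally, $(Y,\nu_l(-z))=(-zr\partial_r)^l(f_Y,\nu)$. With $x_1=r/(x_2\cdots x_N)$, each derivative inserts $x_1$ modulo $z$. Inverting the basis \eqref{frame} gives $P$.
\end{proof}

The same bound allows $r$, $z$ and the cycle to be rotated, as long as $|\arg x_j-\arg z|<\pi/2$ for all $j$.

\subsection{Saddle asymptotics and Gamma conjecture II}

For the rest of this section, $B$ is semisimple and $\tau$ is general.

\begin{lemma}\label{lem:saddle}
Let $x$ be the critical point of $(b,0)$, and suppose $|\arg x_j-\theta|<\pi/2$ for all $j$. Suppose that $e^{b/z}\s_B(E)$ tends to a normalized idempotent $\psi$ along $\arg z=\theta-\arg x^\alpha$. Then along $\arg z=\theta$, the section $e^{u/z}\s(\pi^*E)$ tends to a nonzero multiple of the idempotent of $X$ given by $(x,\psi)$.
\end{lemma}
\begin{proof}
Move the cycle to $(x_je^{\rho_j})$, with $\rho_j\in\R$ and $\sum\rho_j=0$. By \eqref{galois}, the integrand is $e^{-W_b/z}$ times an amplitude. This amplitude grows at most exponentially in $|\rho|$, uniformly for small $z$. It converges locally uniformly as $z\to0$. By \eqref{critical},
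\begin{align*}
 W_b-u&=\sum_jx_j(e^{\rho_j}-1-\rho_j)+h(e^{\alpha\cdot\rho}-1-\alpha\cdot\rho)\\
 &=x_1\sum_j(e^{\rho_j}-1)-h\Bigl(\sum_j\alpha_j(e^{\rho_j}-1)-(e^{\alpha\cdot\rho}-1)\Bigr).
\end{align*}
In each line, the real factors multiplying the $x_j$ and $\pm h$ are nonnegative by convexity. Use the first line if $\re(e^{-i\theta}h)\ge0$, and the second otherwise. It follows that $\re(e^{-i\theta}W_b)$ is proper, with a unique nondegenerate minimum at $\rho=0$.

Laplace's method gives a nonzero multiple of $P(0,x_1)(x^\alpha)^{-\mu}\psi$. By Lemma~\ref{lem:ring} and Proposition~\ref{prop:transform}, pairing with this vector is a nonzero multiple of the character given by $(x,\psi)$.
\end{proof}

\begin{proposition}\label{prop:gamma}
If $B$ satisfies Gamma conjecture II, then so does $X$ at every semisimple point of the line $\tau+\C c_1(B)$.
\end{proposition}
\begin{proof}
The nonsemisimple points of the line are discrete, so it suffices to treat one point. Choose $\tau$ so that phase $0$ is admissible for $B$ at every $\tau_m$. Then shrink all $b$ by a common positive factor. For $m=0$, all $\arg x_j$ tend to zero.

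Let $E$ be canonical for $B$ at phase $0$. Lemma~\ref{lem:saddle} applies for $|\theta|\le\pi/2-\epsilon$, where $\epsilon$ can be made arbitrarily small. By $(*)$, $\s(\pi^*E)$ differs from a multiple of the canonical column at phase $0$ only by columns with $|\arg(u'-u)|\le\epsilon$. By \eqref{cluster} there are none. The multiple is $\pm1$ because $\chi(\pi^*E,\pi^*E)=1$.

By \eqref{rotation}, the same holds for the objects $U^m\otimes\pi^*E$, with $E$ canonical at $\tau_m$, and rays of phase $-2\pi m/N$. For $0\le m<N$ these rays form a distinguished system. The objects form a full exceptional collection in the same order, by Orlov's theorem \cite{Orlov}. Apply Lemma~\ref{lem:canonical}(2).
\end{proof}

\subsection{Mellin--Barnes estimates}

Consider case (b) with $m=0$ and $\vartheta>0$. Denote the solution of \eqref{spectrum} by $\zeta_0$; it lies in the open first quadrant. Put
\[
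 \varrho=\frac1{N\beta_p},\qquad \delta=\vartheta-\pi\beta_{>p}\in(0,\pi\beta_p),\qquad
 \Phi(\zeta)=\zeta\log\frac\zeta b+\sum_j\ell_j\log\ell_j,
\]
with $\arg b=\vartheta$. Then $\Phi'=\log(\kappa/b)$. So $\zeta_0$ is a nondegenerate saddle point, and $\Phi(\zeta_0)=-\log u$.

\begin{lemma}\label{lem:contour}
There is a curve that starts on $(0,\varrho)$, runs in the open first quadrant, and ends in an upward vertical ray, with the following property. It crosses $\zeta_0$ in the direction of steepest descent, and $\re\Phi<\re\Phi(\zeta_0)$ at all its other points.
\end{lemma}
\begin{proof}
The function $H=\re\Phi$ is harmonic in the quadrant and continuous on its closure. Its vertical derivative is
\[
 \vartheta-\arg\kappa=\vartheta-\arg\zeta+\sum_j\beta_j\arg\ell_j .
\]
This is positive near $(0,\varrho)$ and negative near $(\varrho,\infty)$, by the choice of $p$. It tends to $\vartheta-\pi<0$ as $\zeta\to\infty$, and decreases strictly along the imaginary axis. So $H$ has no local minimum on the closed quadrant outside $[0,\varrho]$. It has no local maximum in the interior or on $(0,\varrho)$.

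Each of the two descending sectors at $\zeta_0$ lies in a component of $\{H<H(\zeta_0)\}$. If that component is bounded, it contains a local minimum and hence meets $(0,\varrho)$. If it is unbounded, it contains an upward vertical ray.

Suppose that both sectors lead to $(0,\varrho)$, or both lead to vertical rays. Join the two paths by a segment of $(0,\varrho)$, or by a very high horizontal segment. We obtain a closed curve through $\zeta_0$ on which $H\le H(\zeta_0)$, except possibly on the real segment. It encloses an ascending sector, and hence a local maximum of the excluded kind. So one sector leads to $(0,\varrho)$ and the other to infinity.
\end{proof}

\begin{proposition}\label{prop:triangular}
In the notation of Theorem~\ref{mainB}, let $G=\pi^*E\otimes U^m\otimes\mathcal T$. Then $|\arg u-\theta|<\pi$, and $[G]$ is a nonzero multiple of the radial class of $\log u$ corresponding to $E$, plus radial classes with $|u'|>|u|$ and $|\arg u'-\theta|<\pi$.
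\end{proposition}
\begin{proof}
By \eqref{rotation} we may take $m=0$.

In case (a), all $\re\ell_j>0$, and $\vartheta=\arg u-\arg x^\alpha$. So Lemma~\ref{lem:saddle} applies with $\theta=\arg u$. The radial columns with $|\arg u'-\theta|<\pi/2$ have their asymptotics along this ray, and can be completed to a basis as in $(*)$. Thus the remaining terms have $\re(u'/u)>1$, as required.

In case (b) assume $\vartheta>0$. The other sign is obtained by reflecting all contours and replacing $\OO(-D_j)$ by $\OO(D_j)$.

\emph{Step 1: the Barnes integral.} Put $t=1/z$, let $\mu$ be the grading of $B$, and set $\tilde y(T)=T^{-\mu}\s_B(E)(\tau,1/T)$. By \eqref{laplace}, its Mellin transform along $\arg T=-\vartheta$ is
\[
 M(\sigma)=\Gamma(\sigma+1-\mu)\int\lambda^{\mu-\sigma-1}g(\lambda)\,d\lambda .
\]
The ray of integration can be taken arbitrarily close to the radial one. Fix a large $\sigma_0$. For every $\epsilon>0$, integration by parts and direct estimation give
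\begin{equation}\label{mellinB}
\begin{aligned}
 M(\sigma)&=\Gamma(\sigma)b^{-\sigma}(\sigma/b)^{-\mu}\bigl(\psi+O(1/\sigma)\bigr),&&|\arg\sigma|\le\pi/2-\epsilon,\\
 \|M(\sigma)\|&\le C_\epsilon|\Gamma(\sigma)b^{-\sigma}|e^{\epsilon|\sigma|},&&\re\sigma\ge\sigma_0 .
\end{aligned}
\end{equation}
If the radial ray contains no other eigenvalue, the first estimate holds on the whole half-plane.

For a flat section $Y$ of $X$ decaying exponentially along a given ray, put
\[
 \mathcal M_Y(s)=\int t^{s-(N+1)/2}\,t^{-\mu}f_Y\,dt
\]
along that ray, for $\re s$ large. For $Y=\s(\pi^*E)$, substitute $X_j=tx_j$ in \eqref{transform}. Up to a constant factor we get
\[
 \int e^{-\sum X_j}\,\tilde y(X^\beta)\prod_jX_j^{s/N}\frac{dX_j}{X_j}.
\]
The Koszul resolution gives
\[
 [G]=\sum_{I\subset\{p+1,\dots,N\}}(-1)^{|I|}\bigl[\pi^*E\otimes\OO(-\textstyle\sum_ID_j)\bigr].
\]
By \eqref{galois}, the term $I$ is obtained by replacing $\log X_j$ by $\log X_j-2\pi i$ for $j\in I$ in the integrand. The angle $\vartheta_I=\vartheta-2\pi\sum_I\beta_j$ lies in $(-\pi,\pi)$, because $\vartheta>\pi\beta_{>p}$. Take $\arg X_j=-\vartheta_I/2$ for all $j$. Then both $e^{-\sum X_j}$ and the twisted $\tilde y$ decay. So this term decays exponentially along the corresponding ray in $t$, and we may insert the Mellin inversion formula for $\tilde y$.

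Put $s_j=s/N-\beta_j\sigma$. The signed sum $\mathcal M_G$ of the Mellin transforms of the Koszul terms is a nonzero constant times
\begin{equation}\label{barnes}
 \int_{\re\sigma=\sigma_0}M(\sigma)\prod_{j\le p}\Gamma(s_j)\prod_{j>p}\Gamma(s_j)(1-e^{-2\pi is_j})\,d\sigma .
\end{equation}
Each factor with $j>p$ equals $2\pi ie^{-\pi is_j}/\Gamma(1-s_j)$ and is entire.

By $(*)$, each Koszul term is a combination of radial columns that decay along its ray. Summing these expressions gives a finite relation $[G]=\sum a_\iota Y_\iota$ with $\mathcal M_G=\sum a_\iota\mathcal M_{Y_\iota}$. Here different logarithms of one eigenvalue count as different indices. Since $\tau$ is general, the first estimate in \eqref{mellinB} applies to each $Y_\iota$ on a whole half-plane. Hence
\begin{equation}\label{expsum}
 \widetilde{\mathcal M}(s):=\Gamma(s)^{-1}s^{(N-1)/2+\mu}\mathcal M_G(s)
 =\sum_\iota a_\iota u_\iota^{-s}\bigl(v_\iota+O(1/s)\bigr),\qquad\re s\ge s_0.
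\end{equation}
By Lemma~\ref{lem:ring}, $v_\iota$ is a nonzero multiple of $(u_\iota/x_\iota^\alpha)^\mu\psi_\iota$, where $(x_\iota,\psi_\iota)$ is the corresponding character. The $v_\iota$ with the same $\log u_\iota$ are therefore independent.

\emph{Step 2: the arguments.} Put $s=s_0+iy$ and $\sigma=\sigma_0+iy\zeta$, with $y,\zeta$ real. Here $\theta=\pi(N-p)/N$. By Stirling's formula and $\zeta+\sum\ell_j=1$, the integrand of \eqref{barnes} divided by $\Gamma(s)$ is bounded by
\[
 C_\epsilon\exp\bigl(\theta y+|y|\Lambda(\zeta)+\epsilon|y|(1+|\zeta|)\bigr),
\]
where
\[
 \Lambda=\pi\Bigl(\sum_{j>p}\ell_j^+-\sum_{j\le p}\ell_j^--\zeta^-\Bigr)+\delta|\zeta|,\qquad x^\pm=\max(\pm x,0).
\]
For $\zeta\le0$ we have $\Lambda=\theta-(\pi-\vartheta)|\zeta|$. On $[0,\varrho]$ the function is convex, with end values $\theta$ and $\delta\varrho<\pi/N$. For $\zeta\ge\varrho$ its slope is at most $\delta-\pi\beta_p<0$. Thus $\max\Lambda<\pi$.

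Since $|u_\iota^{-s}|$ is proportional to $e^{y\arg u_\iota}$, comparison with \eqref{expsum} gives $|\arg u_\iota-\theta|<\pi$ whenever $a_\iota\ne0$.

\emph{Step 3: the moduli.} Let $s\to+\infty$ and put $\sigma=s\zeta$. In $\re\sigma\ge\sigma_0$, the poles in \eqref{barnes} lie on $[s\varrho,\infty)$. Move the contour to the curve of Lemma~\ref{lem:contour} together with its complex conjugate.

On the upper half, Stirling's formula bounds the integrand by
\[
 C_\epsilon\Gamma(s)\exp\bigl(s\re\Phi(\zeta)+\epsilon s(1+|\zeta|)\bigr).
\]
At $\bar\zeta$ the same bound holds with the extra factor $e^{-2s\delta\im\zeta}$. On the vertical ray, $\re\Phi$ decreases linearly. So only a neighborhood of $\zeta_0$ contributes. There each $1-e^{-2\pi is_j}$ tends to one exponentially fast. The saddle point method and \eqref{mellinB} give
\[
 \widetilde{\mathcal M}(s)=u^{-s}\bigl(c\,(b/\zeta_0)^\mu\psi+o(1)\bigr),\qquad c\ne0 .
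\]
Note that $b/\zeta_0=u/x^\alpha$, with the chosen logarithms.

A nonzero finite sum of exponentials $e^{-is\arg u_\iota}$ with vector coefficients does not tend to zero. Comparison with \eqref{expsum} therefore shows that exactly one term has $|u_\iota|\le|u|$. It is the column of $\log u$ and $\psi$.
\end{proof}

\section{Canonical collections and Stokes data}

\subsection{Continuation along focal curves}

In this subsection $N=2$, and $B$ is any Fano manifold.

\begin{proposition}\label{prop:focal}
Under the hypotheses of Theorem~\ref{mainA}, $V_i^0\subset A(\gamma_i)$.
\end{proposition}
\begin{proof}
Far to the right of all eigenvalues, bend $\gamma_i$ so that it ends along the positive real axis. Then $\gamma^B=b_0\gamma_i$ does the same, and both paths have phase $0$. Take $E\in A(\gamma^B)$ and put $Y=\s(\pi^*E)$. We must show that $\hat Y_k$, continued along the left half of $\mathscr C_j$, is holomorphic at $u_j$ for each $j\ne i$.

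Put $f_\lambda(x)=(\lambda-2\cosh x)e^{-\alpha x}$. By Proposition~\ref{prop:transform} and \eqref{galois}, for $\re\lambda\ll0$ the components of $\hat Y_k(\lambda)$ are finite linear combinations of integrals
\begin{equation}\label{borelintegral}
 \int_\R e^{(c-\alpha k')x}\,g\bigl(f_\lambda(x)\bigr)\,dx .
\end{equation}
Here $g$ is a component of a transform of $\s_B(E)$ of order $k'$, and $c$ and $k'-k$ are bounded independently of $k$. The function $g$ is holomorphic off $\gamma^B$. For large $k$ the integrals converge absolutely, because the tails are bounded by $e^{C|x|}|\lambda-2\cosh x|^{-k'}$.

Let $\lambda(s)$, $0\le s\le1$, run along $\mathscr C_j$ from a point far to the left to $u_j$. We will deform the contour so that it always avoids
\[
 K=\{(s,x):x\in\overline\Sigma_0,\ f_{\lambda(s)}(x)\in\gamma^B\}.
\]
This set is compact. Indeed, at the two ends of the strip $f_\lambda$ is large, with argument within $(1+\alpha)\pi/2+o(1)$ of $\pi$. We have
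\[
 \partial_xf_\lambda=-\alpha e^{-\alpha x}\bigl(\lambda-u(x)\bigr).
\]
So the only critical point of $f_\lambda$ in $\overline\Sigma_0$ is $(u|_{\Sigma_0})^{-1}(\lambda)$. Its critical value $b_0(\lambda)$ is not on $\gamma^B$, since $b_0$ is injective and $\lambda(s)\notin\gamma_i$.

Choose a compactly supported smooth function $0\le\varphi(s,x)\le1$ that equals one near $K$ and vanishes near the zeros of $\lambda(s)-u(x)$. Consider the flow
\begin{equation}\label{flow}
 \dot x=\varphi(s,x)\,\frac{\dot\lambda}{\alpha\,(\lambda-u(x))}.
\end{equation}
Near $K$ it keeps $f_{\lambda(s)}(x)$ constant.

The flow preserves $\overline\Sigma_0$. On the lower boundary, $u(x)=iy$ with $y\ge u_*$. The tangent line to $\mathscr C_j$ at $\lambda$ meets the imaginary axis at a point $iy_0$ with $|y_0|<u_*$, and $\re\dot\lambda>0$. Hence
\[
 \im\frac{\lambda-iy}{\dot\lambda}=(y_0-y)\re\frac1{\dot\lambda}<0,
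\]
so $\im\dot x\ge0$. On the upper boundary $y\le-u_*$, and the same computation gives $\im\dot x\le0$.

A trajectory starting on $\R$ therefore stays in $\overline\Sigma_0$. The set of times at which it lies in $K$ is open and closed. It does not contain $s=0$, so it is empty. Integrating over the images of $\R$ under \eqref{flow} continues \eqref{borelintegral} holomorphically up to and including $\lambda=u_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
Let $\bar\gamma_j$ be the left half of $\mathscr C_j$, with phase in $(-3\pi/2,-\pi/2)$. Put $\bar V_j=U\otimes\pi^*A(b_1\bar\gamma_j)$ if $u_j$ has type $1$, and $\bar V_j=0$ otherwise. The phase of $b_1\bar\gamma_j$ is that of $b_0(-\bar\gamma_j)$ minus $2\pi\beta_1$, as in \eqref{b1}. The curves $-\mathscr C_j$ form a focal system at $\tau_1$. So Proposition~\ref{prop:focal} and \eqref{rotation} give $\bar V_j\subset A(\bar\gamma_j)$.

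By Lemma~\ref{lem:paths}, each $y\in A(\gamma_i)$ satisfies
\[
 \chi(\bar V_j,y)=0\ (j\ne i),\qquad \chi(y,V_j^0)=0\ (j<i),\qquad \chi(V_j^0,y)=0\ (j>i).
\]
Write $y=y^0+y^1$ with $y^m\in U^m\otimes\pi^*K(B)_\C$. The map $\pi^*$ preserves $\chi$, and $\chi$ vanishes from the summand $m=1$ to the summand $m=0$.

The first condition therefore involves only $y^1$. If $u_i$ has type $1$, the path $b_1\gamma_i$ followed by the other type $1$ paths $b_1\bar\gamma_j$ is a distinguished system for $B$. So \eqref{characterization} gives $y^1\in V_i^1$. If $u_i$ does not have type $1$, the same condition gives $y^1=0$. The second condition gives $y^0\in\bigoplus_{j\ge i}V_j^0$. The third determines the components with $j>i$. Thus $A(\gamma_i)$ is contained in the space stated in (1). The dimensions of these spaces add up to the rank, so equality holds.

In (2), the collection $(\pi^*\mathcal E_0,U\otimes\pi^*\mathcal E_1)$ is full and exceptional \cite{Orlov}. By (1), its sorting $\mathcal F$ is attached to $(\gamma_i)$.

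Choose an isotopy of the plane that preserves every vertical line and makes the graphs $\mathscr C_i$ horizontal. Turning the rays counterclockwise until they are almost vertical applies $\Sort_{\pi/2}$. Undoing the isotopy leaves vertical rays vertical. Turning them further to $\phi$ applies $\Sort_\phi$. The collections attached to parallel rays are canonical by Proposition~\ref{prop:gamma} and Lemma~\ref{lem:canonical}(3).
\end{proof}

\subsection{The triangular formula}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Semisimplicity and Gamma conjecture II are Lemma~\ref{lem:spectrum} and Proposition~\ref{prop:gamma}. By Proposition~\ref{prop:triangular},
\[
 [G]=cY+Z^++Z^-,\qquad c\ne0,\quad Z^\pm\in R^\pm,
\]
where $Y$ is the required radial class. All the arguments involved lie in $(\theta-\pi,\theta+\pi)$. So Lemma~\ref{lem:paths} gives
\[
 \chi(Y,R^+)=\chi(R^-,R^+)=\chi(R^-,Y)=0 .
\]
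Hence $\Rm_{R^+}[G]=cY+Z^-$, and $\Lm_{R^-}$ sends this to $cY$. This proves (1).

The sector in (2) is stable under multiplication by $[1,\infty)$, so it contains the radial rays of all its eigenvalues. Complete these rays to a distinguished system by paths outside the sector. The radial ray of $u$ is one edge of the sector, and the ray of phase $\phi$ is the other. Passing from the first to the second crosses exactly the paths inside the sector. The motion is counterclockwise if $\arg u<\phi$ and clockwise otherwise. As in Lemma~\ref{lem:canonical}, the mutation preserves the leading idempotent, which proves (2).
\end{proof}

\subsection{The collection over a quadric}

\begin{proof}[Proof of Theorem~\ref{mainC}]
Here $\alpha=1/n$. The eigenvalues of $Q^n$ are $0$ and $Re^{-2\pi ij/n}$, where $R=n4^{1/n}$. By \cite{HK}, Gamma conjecture II holds, and the radial ray of phase $-2\pi j/n$ carries $\OO(j)$. By Kapranov's collection \cite{Kapranov} and \eqref{characterization}, the path from $0$ between the rays of $\OO(j-1)$ and $\OO(j)$ carries the spinor bundles twisted by $\OO(j)$.

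We first show that $\Omega=b_0^{-1}(\{|b|\le R\})$ is a strictly convex subset of $D$. Suppose $\alpha|\tanh w|\ge1$. Then
\[
 1\le|\sinh w|^2+|\cosh w|^2\le(1+\alpha^2)|\sinh w|^2,\qquad
 |\tanh\re w|\le|\coth w|\le\alpha .
\]
Since $\alpha\le1/3$, it follows that
\[
 |b(w)|\ge2n(1+\alpha^2)^{-1/2}\Bigl(\frac{1-\alpha}{1+\alpha}\Bigr)^{\alpha/2}>1.69\,n>R .
\]
The tips of the slits in the $b$-plane have $\alpha\tanh w=1$, so the disc avoids the slits. On the disc, $\lambda=b_0^{-1}(b)$ satisfies $\lambda'=e^{\alpha w}$ and
\[
 \re\bigl(1+b\lambda''/\lambda'\bigr)=\re\frac1{1-\alpha\tanh w}>0 .
\]
This proves convexity.

Along $\partial\Omega$, the derivative of $\im\lambda$ with respect to $\arg b$ is $-2n\re\sinh w$. So the highest point of $\Omega$ is at $w=-i\omega$, where $\sin\omega=4^{1/n}/2$ and $\pi/6<\omega<\pi/3$. Its height is $R$, and $R<u_*=2\sqrt{n^2-1}$. The eigenvalues of type $0$ lie in $\Omega$, and those of type $1$ lie in $-\Omega$ by \eqref{b1}. Hence, for small $\phi<0$, the lines of angle $\phi$ through the eigenvalues form a focal system.

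The highest point of $\Omega$ has $\arg b_0=\pi/2+\omega/n$. The highest point of $-\Omega$ has $\arg b_1=\pi/2+(\pi-\omega)/n$. Going clockwise from these points, the first eigenvalues are those of $\OO(j_0)$ and $\OO(j_1)$. The ray from $2=b_0^{-1}(0)$ leaves $\Omega$ just below the point of $\OO$. The ray from $-2=b_1^{-1}(0)$ leaves $-\Omega$ near $\arg b_1=\pi/n$, between the points of $\OO(-1)$ and $\OO$.

Fix a type $m$. Keep the straight rays from the interior eigenvalue and from the eigenvalues on the right side of the convex curve. Lead the paths from the left side around the bottom. Under $b_m$, this system carries the $m$th half of $\mathcal K$, regarded as a collection on $Q^n$. Straightening a path from the left side crosses exactly the lower eigenvalues, all of which precede it in the list. So $\mathcal E_m$ is $\Sort_\phi$ of that half.

Sorting the two halves and then their union is the same as sorting $\mathcal K$ once, since the subcategories in \eqref{sort} agree. Theorem~\ref{mainA} completes the proof.
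\end{proof}

Let $\mathsf G$ be the Euler matrix of $\mathcal K=(K_i)$. Its diagonal blocks are Euler matrices on $Q^n$, and its upper block has entries $\chi(E,E')+\chi(E,E'(1))$. If $J_i$ is the index set in \eqref{sort}, the canonical classes are
\[
 [K_i]-\sum_{j,l\in J_i}[K_j]\,(\mathsf G_{J_i}^{-1})_{jl}\,\mathsf G_{li},
\]
where $\mathsf G_{J_i}$ is the principal submatrix on $J_i$. Both matrices in \eqref{matrices} follow.

For $n=3$ we have $\mathcal K=(\OO,\mathsf SL,L,L^2;\,L^{-1}U,\mathsf SU,U,LU)$. In the notation of \cite{Li}, its eigenvalues are
\[
 (T,\,2,\,a-ib,\,a+ib;\ -a+ib,\,-2,\,-a-ib,\,-T).
\]
Sorting, and omitting mutations through orthogonal objects, gives
\[
 \bigl(L^{-1}[3],\ \Lm_{\OO}(L^{-1}U),\ \OO,\ \mathsf SL,\ \mathsf SU,\ \Lm_L\Lm_U(LU),\ L,\ U\bigr).
\]
Up to shifts, the second and sixth objects are the section sheaf and the extension bundle of \cite[Theorem 1.1]{Li}, and the two collections coincide.

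\end{document}
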